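\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{repthm}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}

\def\F{{\mathbb{F}}}
\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\cL{{\mathcal{L}}}
\def\cM{{\mathcal{M}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Size and structure of the smallest Kakeya sets modulo square-free $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
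\maketitle

\begin{abstract}
Dhar and Dvir bounded from below the size of Kakeya sets in $(\Z/N\Z)^n$ when $N$ is a product of $r$ distinct primes. We strengthen their theorem to a stability inequality. A Kakeya set of size $(1+\eps)N^n\prod_{p|N}(2-1/p)^{1-n}$ differs from a product of Kakeya sets in the spaces $\F_p^n$ in only an $O_n(\eps)$ fraction of its points, uniformly in $r$. We also express the minimum size, up to a factor $nr+2$, as a product of finite field quantities. This improves their bound exponentially in $n$ whenever $2$ or $3$ divides $N$. In the plane we find the exact minimum, and all sets attaining it, for every square-free $N$.
\end{abstract}

\section{Introduction}

Fix a dimension $n\ge2$ and let $N=p_1\cdots p_r$ be square-free. We identify $V_N=(\Z/N\Z)^n$ with $\prod_{p|N}\F_p^n$. Following \cite{DD21}, a \emph{direction} in $V_N$ is a choice of a one-dimensional subspace in each $\F_p^n$, and we write $\P_N$ for the set of directions. A \emph{line} in a given direction is a product of translates of these subspaces. Equivalently, it is a set $\{x+tv\mid t\in\Z/N\Z\}$ where $v$ reduces to a generator of each subspace.

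\begin{define}[Kakeya sets and product Kakeya sets]
For $A\subseteq V_N$ let $\mu(A)$ be the fraction of directions in which $A$ contains a line. We call $A$ a Kakeya set if $\mu(A)=1$, and we denote the least size of a Kakeya set by $K(N)$. A product Kakeya set is a set $\prod_{p|N}P_p$ in which every $P_p\subseteq\F_p^n$ is a Kakeya set.
\end{define}

For prime $p$, Dvir \cite{Dvi09} proved that $K(p)$ is a positive proportion of $p^n$. The method of multiplicities \cite{SS08,DKSS13} raised this proportion to $(2-1/p)^{-n}$. Hickman and Wright \cite{HW18} conjectured that Kakeya sets have size $N^{n-o(1)}$ for every modulus, and Dhar and Dvir settled the square-free case.

\begin{thm}[\cite{DD21}]\label{thm:DD}
For square-free $N$ we have $K(N)\ge N^n\prod_{p|N}(2-1/p)^{-n}$.
\end{thm}

The conjecture was then proved for prime powers by Arsovski \cite{Ars24} and for all $N$ by Dhar \cite{Dha24}, who also obtained maximal estimates \cite{Dha22}. For primes, Bukh and Chao \cite{BC21} lowered the power of $2-1/p$ from $n$ to $n-1$. Write
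$$\beta(N)=\frac{N^n}{\prod_{p|N}(2-1/p)^{n-1}}$$
for the product of their bounds. The construction in \cite{SS08} has size $p^n/2^{n-1}+O_n(p^{n-1})$, so
\begin{equation}\label{eq:construction}
K(N)\le\prod_{p|N}K(p)\le e^{O_n(\lambda(N))}\beta(N),\qquad\text{where }\lambda(N)=\sum_{p|N}\frac1p .
\end{equation}

The sets behind \eqref{eq:construction} are products. A general Kakeya set need not be one, because the reduction of a line modulo one prime may depend on its direction modulo all the others. Dhar and Dvir point to this as the difficulty in the composite case. Our main result says that any departure from a product has a proportional cost. Let $\dist(A)$ be the minimum of $|A\triangle P|$ over all $P$ that are either empty or product Kakeya sets.

\begin{thm}[Kakeya bound with a remainder term]\label{thm:main}
For every $n\ge2$ there is $c_n>0$ such that, for all square-free $N$ and all $A\subseteq V_N$,
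$$|A|\ \ge\ \mu(A)\,\beta(N)+c_n\dist(A).$$
In particular, if $S$ is a Kakeya set with $|S|\le(1+\eps)\beta(N)$ and $\eps<c_n$, then some product Kakeya set $P$ satisfies $|S\triangle P|\le\eps|S|/c_n$.
\end{thm}

The point of the theorem is the remainder term, and the fact that $c_n$ does not depend on the number of primes. By \eqref{eq:construction}, the last assertion applies to the smallest Kakeya sets whenever $\lambda(N)$ is small. With no assumption on $N$ we still get a product structure at almost all of its prime factors.

\begin{cor}[Nearly minimal sets]\label{cor:allN}
Let $N$ be square-free with $r\ge2$ prime factors, let $0<\eps\le1/2$, and let $S\subseteq V_N$ be a Kakeya set with $|S|\le(1+\eps)K(N)$. Write $N=MM'$, where $M'$ is the product of the $\lceil r^{1-\eps}\rceil$ smallest prime factors. After adding and deleting $O_n(\eps)|S|$ points, every fibre of $S$ over $V_{M'}$ is empty or a product Kakeya set in $V_M$.
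\end{cor}

When $N$ has small prime factors, $\beta(N)$ can be far from the truth. The right local quantity is
$$\kappa(p)=\min\left\{\frac{|A|}{\mu(A)}\ \middle|\ A\subseteq\F_p^n,\ \mu(A)>0\right\}.$$

\begin{thm}[Reduction to prime moduli]\label{thm:reduction}
If $N$ is square-free with $r$ prime factors, then
$$\prod_{p|N}\kappa(p)\ \le\ K(N)\ \le\ (nr+2)\prod_{p|N}\kappa(p).$$
Moreover $\kappa(p)\ge\beta(p)$ for every $p$, while $\kappa(2)\ge2^{n/2}$ and $\kappa(3)\ge(3^n-1)^{6/11}$.
\end{thm}

Since $\sqrt2>4/3$ and $3^{6/11}>9/5$, the ratio $K(N)/\beta(N)$ grows exponentially in $n$ for every square-free $N$ divisible by $2$ or $3$. In the plane we solve the problem completely.

\begin{thm}[The exact answer in the plane]\label{thm:plane}
Let $n=2$ and let $N$ be square-free. Then
$$K(N)=\prod_{p|N}K(p),\qquad\text{where }K(2)=3\text{ and }K(p)=\frac{p^2+2p-1}{2}\text{ for odd }p.$$
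A Kakeya set has this size if and only if it is a product of Kakeya sets of size $K(p)$.
\end{thm}

The prime case of Theorem~\ref{thm:plane} is due to Blokhuis and Mazzocca \cite{BM08}. One would like to know whether $K(N)=\prod_{p|N}K(p)$ in every dimension. We can neither prove nor disprove this for $n\ge3$. We also obtain no new bound on $K(p)$ for a prime $p$.

\subsection{Overview of the proof}

The induction in \cite{DD21} is carried out on ranks of matrices. Ours is carried out on sets. We cut a set into fibres and apply a finite field bound to each fibre. The fibres are not Kakeya sets, so we need bounds that are linear in the number of directions covered. Such bounds multiply over the primes with no loss, in the same way as fractional covering numbers (see \cite{Lov75}). This gives Theorem~\ref{thm:plane} and the lower bound in Theorem~\ref{thm:reduction}.

For Theorem~\ref{thm:main} we add two remainder terms to the finite field bound. The first says that it is wasteful to cover only part of the directions. The second says that it is wasteful to contain two parallel lines. We prove both by counting the zeros of one determinant. This is the method of multiplicities \cite{DKSS13,BC21}, arranged in the style of the determinant method of Bombieri and Pila \cite{BP89}. Both remainder terms pass to composite moduli with the same constants.

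Together they show that, for any factorization $N=MM'$, the reduction modulo $M'$ of a line in a small Kakeya set usually depends only on its direction modulo $M'$. This is the hypothesis of a direct product test, as studied by Dinur and Steurer \cite{DS14}. We deduce the version we need from the product test of Harrow and Montanaro \cite{HM13}.

\subsection{Organization}

Section~\ref{sec:slicing} introduces the slicing argument and proves Theorem~\ref{thm:plane}. Section~\ref{sec:field} proves the two inequalities over $\F_p$. Section~\ref{sec:general} contains the proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:allN} and Theorem~\ref{thm:reduction}. Section~\ref{sec:limits} gives two examples that limit possible improvements of Theorem~\ref{thm:main}.

\section{Warm-up: Slicing, and the case of the plane}\label{sec:slicing}

All expectations over directions are uniform. By convention $V_1$ is a single point, which is also its only line.

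\begin{define}[Fibres and shadows]
Let $N=MM'$ and $A\subseteq V_M\times V_{M'}$. For $y\in V_{M'}$ and $a\in\P_M$ put
$$A_y=\{x\in V_M\mid(x,y)\in A\},\qquad T_a=\{y\in V_{M'}\mid A_y\text{ contains a line in direction }a\}.$$
\end{define}

\begin{lem}[Slicing]\label{lem:slice}
If $\ell\times\ell'\subseteq A$ is a line and $\ell$ has direction $a$, then $\ell'\subseteq T_a$. Furthermore,
$$\sum_y\mu(A_y)=\E_a|T_a|\qquad\text{and}\qquad\E_a\,\mu(T_a)\ge\mu(A).$$
\end{lem}
\begin{proof}
We have $\ell\subseteq A_y$ for each $y\in\ell'$. This is the first statement, and it implies the inequality. The identity counts the pairs $(a,y)$ with $y\in T_a$ in two ways.
\end{proof}

Later we will need to restrict which lines may be used. Given a family $\cL_p$ of lines in $\F_p^n$ for each $p|N$, call a line \emph{admissible} if all its reductions lie in these families. Let $\mu_{\cL}(A)$ be the fraction of directions in which $A$ contains an admissible line.

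\begin{lem}[Linear bounds multiply]\label{lem:multiply}
Let $k_p\ge0$ be such that $|B|\ge k_p\,\mu_{\cL}(B)$ for all $B\subseteq\F_p^n$ and all $p|N$. Then every $A\subseteq V_N$ satisfies
$$|A|\ge\mu_{\cL}(A)\prod_{p|N}k_p .$$
\end{lem}
\begin{proof}
Lemma~\ref{lem:slice} holds, with the same proof, if only admissible lines are allowed throughout. Take $M=p$ prime. By induction on the number of prime factors,
$$|A|=\sum_y|A_y|\ge k_p\,\E_a|T_a|\ge k_p\,\E_a\,\mu_{\cL}(T_a)\prod_{q|M'}k_q\ge\mu_{\cL}(A)\prod_{q|N}k_q .\qedhere$$
\end{proof}

We use the following solution of the planar problem over $\F_p$. The description of the extremal sets also relies on Segre's theorem that ovals are conics \cite{Seg55}.

\begin{thm}[{\cite[Proposition 7]{BM08}}]\label{thm:BM}
For odd $p$, the least size of a Kakeya set in $\F_p^2$ is $(p^2+2p-1)/2$. It is attained exactly by the images, under invertible affine maps, of
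$$\{(u+v,uv)\mid u,v\in\F_p\}\ \cup\ (\{0\}\times\F_p).$$
\end{thm}

In $\F_2^2$ the smallest Kakeya sets are the sets of three points.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Suppose that $B\subseteq\F_p^2$ contains lines in exactly $j\le p$ directions, so that $\mu(B)=j/(p+1)$. Two such lines meet in one point, and hence
$$|B|\ge jp-\binom j2\ge\frac{j(p+1)}2=\frac{(p+1)^2}{2}\,\mu(B).$$
We have $(p+1)^2/2>K(p)$ for every prime $p$. Therefore every $B\subseteq\F_p^2$ satisfies $|B|\ge K(p)\mu(B)$, and equality forces $B$ to be empty or a Kakeya set. Lemma~\ref{lem:multiply} gives $K(N)\ge\prod K(p)$, and products attain this bound.

We prove by induction on $r$ that a Kakeya set $S$ of size $K(N)$ is a product of minimal ones. Let $r\ge2$ and write $N=pM'$. Each $T_a$ is a Kakeya set, so
$$|S|=\sum_y|S_y|\ge K(p)\sum_y\mu(S_y)=K(p)\,\E_a|T_a|\ge K(p)K(M')=|S|.$$
Equality holds throughout. Thus every non-empty fibre is a Kakeya set, every $T_a$ equals the reduction of $S$ modulo $M'$, and this reduction has size $K(M')$. By induction, the reduction of $S$ modulo each prime $q|M'$ is a Kakeya set of size $K(q)$. Repeating the argument with a second choice of $p$ gives the same for all $q|N$. The set $S$ is contained in the product of its reductions and has the same size, so the two are equal.
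\end{proof}

\section{Two remainder terms over $\F_p$}\label{sec:field}

Let $\nu(A)$ be the fraction of directions in which $A$ contains at least two lines. From now on we put
$$d=n-1,\qquad \gamma_1=\frac1{2d},\qquad \gamma_2=\frac1{4\cdot3^n},\qquad\psi(u)=u+\gamma_1u(1-u).$$
The function $\psi$ is increasing on $[0,1]$. The goal of this section is the following lemma.

\begin{lem}[Remainder terms for primes]\label{lem:field}
Every $A\subseteq\F_p^n$ satisfies
$$|A|\ge\beta(p)\,\psi(\mu(A))\qquad\text{and}\qquad|A|\ge\beta(p)\big(\mu(A)+\gamma_2\nu(A)\big).$$
\end{lem}

The \emph{weight} $\wt(z)$ of $z\in\R_{\ge0}^d$ is the sum of its coordinates. The Hasse derivatives $f^{(j)}$ of a polynomial $f$ are defined by $f(x+z)=\sum_jf^{(j)}(x)z^j$. The first remainder term comes from a fact about the simplex $\Delta=\{z\in\R^d_{\ge0}\mid\wt(z)\le1\}$. We normalize volume so that $\vol(\Delta)=1$.

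\begin{lem}[Weight of a down-set]\label{lem:down}
Let $D\subseteq\Delta$ be a finite union of boxes that is closed under decreasing coordinates within $\R_{\ge0}^d$, and let $u=\vol(D)$. Then
$$(d+1)\int_D\wt(z)\,d\vol(z)\le du-\frac{u(1-u)}d .$$
\end{lem}
\begin{proof}
For $0\le s\le1$ let $U_s=s\Delta\setminus D$, and put $\theta=(1-u)^{1/d}$. We have $U_s+(1-s)\Delta\subseteq U_1$. The Brunn--Minkowski inequality therefore gives $\vol(U_s)\le\max(0,\theta-1+s)^d$. It follows that
$$\int_D\wt(z)\,d\vol(z)=\int_0^1\big(u-s^d+\vol(U_s)\big)\,ds\le u-\frac{1-\theta^{d+1}}{d+1}=\frac{du-(1-u)(1-\theta)}{d+1}.$$
Finally, $1-\theta\ge u/d$.
\end{proof}

We first treat lines that are not parallel to a fixed hyperplane.

\begin{lem}\label{lem:affine}
Let $B'\subseteq B\subseteq\F_p^d$ have sizes $vp^d$ and $up^d$. Choose a line in direction $(1,b)$ for each $b\in B$, and a second, different line in that direction for each $b\in B'$. The union $U$ of these lines satisfies
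$$|U|\ge\beta(p)\big(\psi(u)+\gamma_2v\big).$$
\end{lem}
\begin{proof}
We may assume that $B$ is not empty. Write each chosen line as $\ell=\{(t,a_\ell+tb_\ell)\mid t\in\F_p\}$. Put $w_\ell=1$ for the first line in each direction and $w_\ell=1/3$ for the second. Let $h$ be a multiple of $3$. We let $h\to\infty$ with everything else fixed, and we put $H=h^{d+1}/(d+1)!$.

Let $\Sigma(k)$ be the least total weight of $k$ distinct elements of $\Z_{\ge0}^d$. Counting lattice points in a simplex shows that
\begin{equation}\label{eq:Sigma}
k=(W+o(1))\,h^d/d!\quad\Longrightarrow\quad\Sigma(k)=\big(dW^{1+1/d}+o(1)\big)H .
\end{equation}

Consider the matrix over $\F_p[t]$ with a row for each pair $(\ell,j)$, where $j\in\Z_{\ge0}^d$ and $\wt(j)<w_\ell h$, and a column for each $\alpha\in\Z_{\ge0}^d$. Its entry is the $j$th Hasse derivative of the monomial $z^\alpha$, evaluated at $a_\ell+tb_\ell$. A non-zero entry has degree at most $\wt(\alpha)-\wt(j)$. By \eqref{eq:Sigma}, the sum of $\wt(j)$ over all rows is
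\begin{equation}\label{eq:rows}
R=\big(dp^d(u+3^{-d-1}v)+o(1)\big)H .
\end{equation}

\begin{claim}[Choice of columns]\label{claim:columns}
There is a set $\cM$ of columns forming a square matrix with non-zero determinant, such that
$$\sum_{\alpha\in\cM}\wt(\alpha)\le p^n\left(du-\frac{u(1-u)}d+\frac43(d+1)3^{-d}v+o(1)\right)H .$$
\end{claim}
\begin{proof}
Let $\mathfrak m_b\subset\F_p[z_1,\dots,z_d]$ be the ideal of the point $b$, and fix a monomial order. Consider an ideal $I=\prod_{b\in B}\mathfrak m_b^{k_b}$ with all $k_b\le k$. It contains every product of $k$ factors of the form $z_i^p-z_i$. If $\wt(\alpha)\ge p(k+d)$, then $\sum_i\lfloor\alpha_i/p\rfloor\ge k$, so $z^\alpha$ is the leading monomial of an element of $I$. Thus
\begin{equation}\label{eq:standard}
\text{the standard monomials of $I$ have degree less than }p(k+d).
\end{equation}

Take all $k_b=h$, and let $\cM_1$ be the set of exponents of the standard monomials. These monomials form a basis of $\F_p[z]/I$. By the Chinese remainder theorem, the matrix with entries $(z^\alpha)^{(j)}(b)$, for $\alpha\in\cM_1$, $b\in B$ and $\wt(j)<h$, is square and invertible. Its determinant is the top coefficient in $t$ of the minor formed by $\cM_1$ and the rows of the first lines. Hence the columns $\cM_1$ are independent over $\F_p(t)$.

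The set $\cM_1$ is closed under decreasing coordinates. Shrink the union of the cubes $\alpha+[0,1)^d$, $\alpha\in\cM_1$, by the factor $p(h+d)+d$. By \eqref{eq:standard} the result is a down-set in $\Delta$, and its volume is $u+o(1)$. Lemma~\ref{lem:down} gives
$$\sum_{\alpha\in\cM_1}\wt(\alpha)\le p^n\left(du-\frac{u(1-u)}d+o(1)\right)H .$$

Next we show that the columns of weight less than $p(4h/3+d)$ have full row rank. Scaling rows and columns by powers of $t$, we may replace the evaluation points by the distinct points $z_\ell=b_\ell+a_\ell/t$. Let $\mathcal O$ be the localization of $\F_p[1/t]$ at the prime $(1/t)$. Let $J\subseteq\mathcal O[z]$ be the product over $\ell$ of the $(w_\ell h)$th powers of the ideals of the points $z_\ell$. Since $J$ contains a monic polynomial in each variable, $\mathcal O[z]/J$ is a finitely generated $\mathcal O$-module. Modulo $1/t$, the ideal $J$ becomes an ideal $I$ as above with $k=4h/3$. By \eqref{eq:standard} and Nakayama's lemma, the monomials of degree less than $p(4h/3+d)$ generate $\mathcal O[z]/J$. Extending scalars to $\F_p(t)$ and applying the Chinese remainder theorem proves the assertion.

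We can therefore complete $\cM_1$ to a basis $\cM$ using columns of weight less than $p(4h/3+d)$. The number of added columns is the number of rows of the second lines, namely $(vp^d3^{-d}+o(1))h^d/d!$. This gives the remaining term of the claim.
\end{proof}

Let $F(t)\ne0$ be the determinant of this square matrix. For $(\tau,x)\in U$ let $k_{\tau,x}$ be the number of rows that belong to lines through $(\tau,x)$.

\begin{claim}[Zeros of the determinant]\label{claim:zeros}
For each $\tau\in\F_p$, the order of $F$ at $\tau$ is at least $\sum_{x:(\tau,x)\in U}\Sigma(k_{\tau,x})-R$.
\end{claim}
\begin{proof}
Put $s=t-\tau$. If $\ell$ passes through $(\tau,x)$, then $a_\ell+tb_\ell=x+sb_\ell$, and every polynomial $f$ satisfies
$$s^{\wt(j)}f^{(j)}(x+sb_\ell)=\sum_{i\ge j}\binom ij\,b_\ell^{\,i-j}\,s^{\wt(i)}f^{(i)}(x).$$
Multiply each row $(\ell,j)$ by $s^{\wt(j)}$. It becomes an $\F_p$-linear combination of the vectors $s^{\wt(i)}e_{x,i}$, where $e_{x,i}=((z^\alpha)^{(i)}(x))_{\alpha\in\cM}$. Expand the new determinant $s^RF$ by multilinearity. In a non-zero term, the $k_{\tau,x}$ rows attached to $x$ use distinct indices $i$. So every term is divisible by $s$ to the power $\sum_x\Sigma(k_{\tau,x})$.
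\end{proof}

The degree of $F$ is at most $\sum_{\cM}\wt(\alpha)-R$. Summing Claim~\ref{claim:zeros} over $\tau$ gives
$$\sum_{y\in U}\Sigma(k_y)\le\sum_{\alpha\in\cM}\wt(\alpha)+(p-1)R .$$
Put $W_y=\sum_{\ell\ni y}w_\ell^d$ and $\sigma=1-1/p$. Divide by $H$ and let $h\to\infty$. By \eqref{eq:Sigma}, \eqref{eq:rows} and Claim~\ref{claim:columns},
$$\frac d{p^n}\sum_{y\in U}W_y^{1+1/d}\le du-\frac{u(1-u)}d+\frac43(d+1)3^{-d}v+d\sigma(u+3^{-d-1}v).$$
We also have $\sum_yW_y=p^n(u+3^{-d}v)$, and the AM--GM inequality gives
$$(1+\sigma)^{d+1}\ge(d+1)(1+\sigma)W_y-dW_y^{1+1/d}.$$
Summing over $y\in U$, we obtain
$$(1+\sigma)^{d+1}\frac{|U|}{p^n}\ge(1+\sigma)u+\frac{u(1-u)}d+3^{-n}\big((2d+3)\sigma-d-1\big)v .$$
Since $\sigma\ge1/2$, the last bracket is at least $1/2$. Dividing by $1+\sigma=2-1/p\le2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
Choose a uniformly random linear hyperplane. Among the $p^d$ directions outside it, let $u$ and $v$ be the fractions in which $A$ contains at least one and at least two lines. After a linear change of coordinates, Lemma~\ref{lem:affine} gives $|A|\ge\beta(p)(\psi(u)+\gamma_2v)$. By symmetry $\E u=\mu(A)$ and $\E v=\nu(A)$. The first inequality follows by choosing a hyperplane with $u\ge\mu(A)$. The second follows by using $\psi(u)\ge u$ and averaging.
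\end{proof}

\section{The general square-free modulus}\label{sec:general}

We begin by showing that neither remainder term deteriorates as primes are added.

\begin{lem}[Remainder terms for square-free $N$]\label{lem:composite}
For square-free $N$, every $A\subseteq V_N$ satisfies
\begin{align}
|A|&\ge\beta(N)\,\psi(\mu(A)),\label{eq:partial}\\
|A|&\ge\beta(N)\big(\mu(A)+\gamma_2\nu(A)\big).\label{eq:double}
\end{align}
Moreover, if $N=MM'$ and $a,a'\in\P_M$ are independent, then
\begin{equation}\label{eq:two}
|A|\ge\beta(M)\,\E_{a,a'}\big[(1-\gamma_1)|T_a|+\gamma_1|T_a\cup T_{a'}|\big].
\end{equation}
\end{lem}
\begin{proof}
A point $y$ with $\mu(A_y)=u$ lies in $T_a$ with probability $u$ and in $T_a\cup T_{a'}$ with probability $u+u(1-u)$. So the expectation in \eqref{eq:two} equals $\sum_y\psi(\mu(A_y))$, and \eqref{eq:two} follows from \eqref{eq:partial} for the modulus $M$.

We prove \eqref{eq:partial} and \eqref{eq:double} by induction on the number of prime factors. They are trivial for $N=1$. Take $M$ prime, so that Lemma~\ref{lem:field} applies to the fibres, and put $u_a=\mu(T_a)$. For $0\le u'\le u\le1$ we have
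$$\psi(u)-\psi(u')-(u-u')^2=(u-u')\big((1+\gamma_1)(1-u)+(1-\gamma_1)u'\big)\ge0 .$$
Combining this with \eqref{eq:two} and the induction hypothesis gives
\begin{align*}
\frac{|A|}{\beta(N)}&\ge\E\big[(1-\gamma_1)\psi(u_a)+\gamma_1\psi(\max(u_a,u_{a'}))\big]\\
&=\E\,\psi(u_a)+\frac{\gamma_1}2\,\E\,|\psi(u_a)-\psi(u_{a'})|\\
&\ge\E\,\psi(u_a)+\gamma_1\Var(u_a)=\psi(\E u_a).
\end{align*}
By Lemma~\ref{lem:slice} this is at least $\psi(\mu(A))$, which proves \eqref{eq:partial}.

For \eqref{eq:double}, let $T_a'$ be the set of $y$ such that $A_y$ contains two lines in direction $a$. Then
$$|A|\ge\beta(M)\,\E_a\big[|T_a|+\gamma_2|T'_a|\big]\ge\beta(N)\,\E_a\big[\mu(T_a)+\gamma_2\nu(T_a)+\gamma_2\mu(T'_a)\big].$$
Suppose that $A$ contains two lines in direction $(a,b)$. If they differ modulo $M'$, then $T_a$ contains two lines in direction $b$. Otherwise they differ modulo $M$, and $T'_a$ contains a line in direction $b$. Hence $\E_a[\nu(T_a)+\mu(T'_a)]\ge\nu(A)$, as required.
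\end{proof}

Next we need the product test. For tuples $x,y$ of length $r$ and $I\subseteq[r]=\{1,\dots,r\}$, let $x_Iy_{I^c}$ be the tuple that agrees with $x$ on $I$ and with $y$ elsewhere. The following theorem is due to Harrow and Montanaro, with the constants obtained by Soleimanifar and Wright. We state it for real vectors. The left side is the acceptance probability of their test, written in coordinates.

\begin{thm}[Product test \cite{HM13,SW22}]\label{thm:HM}
Let $X_1,\dots,X_r$ be finite sets and let $\Psi:X_1\times\dots\times X_r\to\R$ have $\ell^2$ norm one. Let $\omega$ be the maximum of $|\langle\Psi,\phi_1\otimes\dots\otimes\phi_r\rangle|^2$ over unit vectors $\phi_i\in\C^{X_i}$. Then
$$2^{-r}\sum_{I\subseteq[r]}\ \sum_{x,y}\Psi(x)\Psi(y)\Psi(x_Iy_{I^c})\Psi(y_Ix_{I^c})\le\frac23+\frac{\omega^2}3 .$$
\end{thm}

\begin{lem}[Direct product test]\label{lem:test}
Let $D_i,Y_i$ be finite sets, let $D=\prod_{i=1}^rD_i$, and let $L:D\to\prod_{i=1}^rY_i$. Suppose that for every $I\subseteq[r]$ and independent uniform $b,b'\in D$,
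$$\Pr\big[L(b)_I\ne L(b_Ib'_{I^c})_I\big]\le\delta .$$
Then there are maps $g_i:D_i\to Y_i$ such that $g(b)=(g_1(b_1),\dots,g_r(b_r))$ satisfies $\Pr[L(b)\ne g(b)]\le24\delta$.
\end{lem}
\begin{proof}
Put $X_i=D_i\times Y_i$, and let $\Psi$ be $|D|^{-1/2}$ times the indicator of the graph of $L$. The inner sum in Theorem~\ref{thm:HM} is the probability that, for independent random points $x,y$ of the graph, both $x_Iy_{I^c}$ and $y_Ix_{I^c}$ lie on the graph. The hypothesis for $I$ and for $I^c$ shows that this is at least $1-4\delta$. Hence $\omega\ge\omega^2\ge1-12\delta$.

Take vectors $\phi_i$ attaining $\omega$. Since $\Psi\ge0$, we may assume they are non-negative. Write $\phi_i(a,y)=w_i(a)f_i(a,y)$ with non-negative factors, where $\sum_aw_i(a)^2=1$ and $\sum_yf_i(a,y)^2=1$ for every $a$. Let $g_i(a)$ maximize $f_i(a,\cdot)$. Every other $y$ has $f_i(a,y)^2\le1/2$. By Cauchy--Schwarz,
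$$\omega=\frac1{|D|}\Big(\sum_b\prod_iw_i(b_i)f_i(b_i,L(b)_i)\Big)^2\le\E_b\prod_if_i(b_i,L(b)_i)^2\le1-\frac12\Pr[L(b)\ne g(b)].\qedhere$$
\end{proof}

We will use more than once the elementary bound
\begin{equation}\label{eq:trivial}
p\,|\P_p|\le2p^n\le2^n\beta(p).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

We recall the inequality to be proved.

\begin{repthm}{thm:main}
For every $n\ge2$ there is $c_n>0$ such that $|A|\ge\mu(A)\beta(N)+c_n\dist(A)$ for all square-free $N$ and all $A\subseteq V_N$.
\end{repthm}
\begin{proof}
Implied constants in this proof depend only on $n$. Write $\beta=\beta(N)$, $\mu=\mu(A)$ and $|A|=(\mu+\eps)\beta$. By \eqref{eq:partial} we have $\eps\ge\gamma_1\mu(1-\mu)\ge0$. We must show that $\dist(A)=O(\eps)\beta$. If $\mu\le1/2$, or if $\eps$ exceeds a positive constant depending on $n$, then $|A|=O(\eps)\beta$ and the empty set is close enough. So we assume that $\eps$ is small and that $\mu>1/2$. Then $1-\mu\le2\eps/\gamma_1$.

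For each direction $b$ choose a line $L(b)$ in that direction, contained in $A$ whenever possible. We regard $L(b)$ as a tuple of lines, one for each prime.

\begin{claim}[The lines are nearly a product]\label{claim:lines}
There are lines $g_p(a)\subseteq\F_p^n$, one in each direction $a\in\P_p$, such that $\prod_pg_p(b_p)\subseteq A$ for all but an $O(\eps)$ fraction of $b\in\P_N$.
\end{claim}
\begin{proof}
Fix any factorization $N=MM'$. Apply \eqref{eq:double} to the sets on the right of \eqref{eq:two}. With Lemma~\ref{lem:slice}, this gives
$$\mu+\eps\ge\mu+\gamma_1\gamma_2\,\E_{a,a'}\,\nu(T_a\cup T_{a'}).$$
Let $b\in\P_{M'}$. If $L(a,b)$ and $L(a',b)$ both lie in $A$ and differ modulo $M'$, then $T_a\cup T_{a'}$ contains two lines in direction $b$. Therefore
$$\Pr_{a,a',b}\big[L(a,b)\text{ and }L(a',b)\text{ differ modulo }M'\big]\le\frac\eps{\gamma_1\gamma_2}+2(1-\mu)=O(\eps).$$
This is the hypothesis of Lemma~\ref{lem:test}, where $I$ is the set of primes dividing $M'$. We obtain maps $g_p$ with $L(b)=\prod_pg_p(b_p)$ for all but an $O(\eps)$ fraction of $b\in\P_N$. If some $g_p(a)$ does not have direction $a$, then this equality never holds when $b_p=a$, and we may replace $g_p(a)$ by any line in direction $a$. Finally, $L(b)\subseteq A$ for a fraction $\mu=1-O(\eps)$ of the directions.
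\end{proof}

Let $P_p=\bigcup_ag_p(a)$ and $P=\prod_pP_p$. This is a product Kakeya set. Take $\cL_p=\{g_p(a)\mid a\in\P_p\}$ as the admissible lines. Claim~\ref{claim:lines} says that $\mu_{\cL}(A\cap P)\ge1-O(\eps)$, so \eqref{eq:partial} gives
\begin{equation}\label{eq:intersection}
|A\cap P|\ge(1-O(\eps))\beta .
\end{equation}
It remains to bound $|P|$. A union bound over the lines missing from $A$ would lose a factor exponential in $r$, so we argue one prime at a time.

\begin{claim}[The product is small]\label{claim:size}
$|P|\le(1+O(\eps))\beta$.
\end{claim}
\begin{proof}
Let $k_p$ be the minimum of $|B|/\mu_{\cL}(B)$ over $B\subseteq\F_p^n$ with $\mu_{\cL}(B)>0$. Let $B_p$ attain it, and put $u_p=\mu_{\cL}(B_p)$ and $k_p=(1+x_p)\beta(p)$. Lemma~\ref{lem:field} gives $|B_p|\ge\beta(p)\psi(u_p)$, so $x_p\ge\gamma_1(1-u_p)\ge0$.

The set $P_p$ is covered by $B_p$ together with $(1-u_p)|\P_p|$ lines. Put $C=1+2^n/\gamma_1$. By \eqref{eq:trivial},
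$$|P_p|\le k_p+2^n(1-u_p)\beta(p)\le(1+Cx_p)\beta(p)\le(1+x_p)^C\beta(p).$$
On the other hand, Lemma~\ref{lem:multiply} gives
$$\prod_{p|N}(1+x_p)\le\frac{|A|}{\beta\,\mu_{\cL}(A)}\le1+O(\eps).$$
Multiplying the bounds on $|P_p|$ proves the claim.
\end{proof}

Since $|A|\le(1+\eps)\beta$, Claim~\ref{claim:size} and \eqref{eq:intersection} give
$$|A\triangle P|=|A|+|P|-2|A\cap P|=O(\eps)\beta .\qedhere$$
\end{proof}

For the last assertion of Theorem~\ref{thm:main}, note that $\dist(S)\le\eps\beta(N)/c_n<\beta(N)\le|S|$. So the set attaining $\dist(S)$ is not the empty set.

\begin{proof}[Proof of Corollary~\ref{cor:allN}]
Apply Theorem~\ref{thm:main} to every fibre $S_y\subseteq V_M$. Each $T_a$ is a Kakeya set, so $\sum_y\mu(S_y)\ge K(M')$ by Lemma~\ref{lem:slice}. Hence
$$c_n\sum_y\dist(S_y)\le|S|-\beta(M)K(M').$$
By \eqref{eq:construction},
$$|S|\le(1+\eps)K(M)K(M')\le e^{\eps+O_n(\lambda(M))}\beta(M)K(M').$$
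It follows that $\sum_y\dist(S_y)=O_n(\eps+\lambda(M))|S|$. The $i$th prime exceeds $i\log i$ \cite{Ros39}, and so
$$\lambda(M)\le\int_{r^{1-\eps}}^r\frac{dx}{x\log x}=\log\frac1{1-\eps}\le2\eps .\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

The upper bound is the usual random covering argument, see \cite{Lov75,EOT10}. The estimates for the primes $2$ and $3$ are standard. The second uses a theorem of Katz and Tao \cite{KT99}: if $X,Y$ are subsets of an abelian group and $G\subseteq X\times Y$, and each of $X$, $Y$ and $\{x+y\mid(x,y)\in G\}$ has at most $m$ elements, then $\{x-y\mid(x,y)\in G\}$ has at most $m^{11/6}$ elements.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The lower bound is Lemma~\ref{lem:multiply} with all lines admissible, and $\kappa(p)\ge\beta(p)$ follows from Lemma~\ref{lem:field}.

For the upper bound put $\kappa=\prod_p\kappa(p)$. Let $A$ be a product of sets attaining $\kappa(p)$, so that $|A|=\kappa\mu(A)$. The group $GL_n(\Z/N\Z)$ is transitive on directions. Take $\lceil nr/\mu(A)\rceil$ independent random images of $A$. Their union has size at most $(nr+1)\kappa$, and it misses a given direction with probability at most $e^{-nr}$. Add one line in each missed direction. By \eqref{eq:trivial}, the expected number of added points is at most
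$$e^{-nr}N|\P_N|\le e^{-nr}2^{nr}\beta(N)\le\kappa .$$

A set $A\subseteq\F_2^n$ has $\mu(A)\le\binom{|A|}2/(2^n-1)\le|A|^2/2^n$. So $|A|\ge2^{n/2}\mu(A)^{1/2}\ge2^{n/2}\mu(A)$.

For $A\subseteq\F_3^n$, let $G$ consist of the pairs of distinct points that span a line contained in $A$. The third point of such a line is $-x-y$, so the sums lie in $-A$. The differences take $(3^n-1)\mu(A)$ values. The Katz--Tao theorem gives $|A|\ge((3^n-1)\mu(A))^{6/11}\ge(3^n-1)^{6/11}\mu(A)$.
\end{proof}

\section{Limits of the product structure}\label{sec:limits}

The remainder term in Theorem~\ref{thm:main} has the right order. Let $N=pq$ with $p,q$ large, and let $P=P_p\times P_q$ be a product Kakeya set of size $(1+o(1))\beta(N)$. Let $Q=Q_p\times Q_q$, where $Q_p$ is disjoint from $P_p$, $Q_q$ is disjoint from $P_q$, and $|Q|$ is a small fraction of $|P|$. The indicator of $S=P\cup Q$, viewed as a matrix, has non-zero singular values $|P|^{1/2}$ and $|Q|^{1/2}$. Its squared Frobenius distance from any matrix of rank at most one is therefore at least $|Q|$. So $\dist(S)=|Q|$, while $|S|=(1+o(1))\beta(N)+|Q|$.

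One might hope that every Kakeya set of size $O_n(\beta(N))$ contains a positive proportion of some product Kakeya set. This is false.

\begin{prop}
For every $n\ge2$ and $\eta>0$ there are a square-free $N$ and a Kakeya set $S\subseteq V_N$ with $|S|\le2^{n+1}\beta(N)$, such that $|S\cap Q|\le\eta|Q|$ for every product Kakeya set $Q$.
\end{prop}
\begin{proof}
Fix a prime $q$ with $2q/\beta(q)\le\eta$. Let $M$ be a product of many sufficiently large primes. By \eqref{eq:construction} there is a Kakeya set $P\subseteq V_M$ with $|P|\le2\beta(M)$ and with density at most $1/(2|\P_q|^2)$. Choosing translations at random, we find translates $P^a$ of $P$, for $a\in\P_q$, such that
$$\sum_{a\ne a'}|P^a\cap P^{a'}|\le|P|/2\le\beta(M).$$
Let $\ell_a\subseteq\F_q^n$ be a line in direction $a$, and put $N=qM$ and $S=\bigcup_a\ell_a\times P^a$. This is a Kakeya set, and $|S|\le2^{n+1}\beta(N)$ by \eqref{eq:trivial}.

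If $Q=Q_q\times Q_M$ is a product Kakeya set, then $|Q_q|\ge\beta(q)$ and $|Q_M|\ge\beta(M)$. Hence
$$|S\cap Q|\le q\sum_a|P^a\cap Q_M|\le q\big(|Q_M|+\beta(M)\big)\le\frac{2q}{\beta(q)}|Q|\le\eta|Q| .\qedhere$$
\end{proof}

\end{document}
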